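\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ah}{\widehat{A}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\phi}{\varphi}

\title{Decidability for addition and the Frobenius map in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that addition and the Frobenius map have a decidable theory in every finitely generated commutative ring of prime characteristic, and in its completions at maximal ideals. Over an arbitrary perfect field of constants, we translate this theory effectively into the corresponding theory of the field.
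\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we show that the theory of addition and the Frobenius map is decidable for polynomial rings and power series rings over finite fields, in any number of variables, and for their quotients by polynomial ideals.

With full multiplication there is no such theorem. The existential theory of $\F_p[t]$, with a constant for $t$, is undecidable \cite{Den}, and so is the theory of $\F_p[[t_1,t_2]]$ \cite{Del}. A programme of Lipshitz, recorded in \cite[\S1]{CKP}, asks for natural expansions of the additive group of a polynomial ring whose sentences can be translated effectively into sentences about the field of constants. In characteristic $p$, the basic example keeps the map $x\mapsto x^p$ and multiplication by the variables. This language describes systems of additive polynomial equations, and it defines the Cartier operator and all Hasse derivatives.

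Pheidas and Zahidi \cite{PZ} proved decidability for $F[t]$, where $F$ is a recursive perfect field with decidable theory. Chompitaki, Kamarianakis and Pheidas \cite{CKP} obtained a translation of the kind Lipshitz asked for, for certain rings $F[t,1/s]$ with $F$ algebraic over $\F_p$. They point out that their method does not reach other perfect fields. On the local side, Rohwer \cite{Roh} proved model completeness, and Onay \cite{Onay} decidability, for $\F_p((t))$ with its valuation ring.

These results all concern one variable. They rest on normal forms for additive polynomials, as in \cite{DK}, and on model completeness. We settle the case of several variables. We have not seen it posed separately from Lipshitz's programme, and we know of no earlier result even for $\F_p[t_1,t_2]$ or $\F_p[[t_1,t_2]]$. A different approach is needed, because $\F_p[t_1,t_2]$ is not model complete (\ref{notmc}).

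Our approach shares one feature with Gregory's characterisation of the Pr\"ufer domains with decidable theory of modules \cite{Gre}. Her idea is to handle finite and infinite Baur--Monk invariants by different means. A condition on prime ideals controls which invariants can be non-trivial. A finite invariant can be carried only by very special summands, which are split off and counted. Like her, we separate finite from infinite invariants, in our case for a single module over the ring of additive polynomials. Here the relevant condition is that a certain module of leading terms has zero-dimensional support. If it fails, the invariant is infinite. If it holds, the invariant is carried by a finite-dimensional piece which we can compute.

Fix a recursive perfect field $F_0$ of characteristic $p$, for instance $\F_p$, and put $A_0:=F_0[t_1,\ldots,t_n]$. The language $\cL_n$ has symbols $+,-,0,1$, a symbol $\tau$ for the Frobenius map, and a symbol for multiplication by each element of $A_0$. The language $\cL_n^+$ also has a predicate for the constants. In particular, every field containing $F_0$ is an $\cL_0$-structure.

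\smallskip\noindent
\textbf{Main Theorem \ref{main}.}
{\it There is an algorithm which, given $n$, generators of an ideal $I$ of $A_0$ and a sentence $\chi$ of $\cL_n^+$, computes a sentence $\chi^*$ of $\cL_0$ such that, for every perfect field $F\supseteq F_0$,
\[F[t_1,\ldots,t_n]/(I)\models\chi\quad\text{if and only if}\quad F\models\chi^*.\]
The same is true for $F[[t_1,\ldots,t_n]]/(I)$ and sentences of $\cL_n$.}

\smallskip
This contains the decidability and translation results of \cite{PZ} and \cite{CKP}, and removes the restriction on $F$ in the latter. It does not contain Onay's theorem, since we do not treat fields of fractions.

\smallskip\noindent
\textbf{Corollary \ref{fg}.}
{\it Let $S$ be a finitely generated commutative ring of characteristic $p$. Then $S$, and the completion of $S$ at any maximal ideal, has a decidable theory in the language with addition, the Frobenius map and multiplication by each element of $S$.}

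\smallskip
Along the way we show that a homogeneous additive system over $F[[t_1,\ldots,t_n]]$ has a computable linear Artin function (\ref{artin}). For general polynomial systems the Artin function need not have a linear bound \cite{Rond}.

The theorem depends on the variables being raised to the $p$th power together. If the two partial Frobenius maps of $\F_p[t_1,t_2]$ are named separately, then even solvability of equations is undecidable (\ref{partial}).

Section \ref{Sprelim} collects background material and ends with a guide to the proof.

\section{Preliminaries}\label{Sprelim}

\noindent
Notation: Throughout, $F$ is a perfect field containing $F_0$. We put $A:=F[t_1,\ldots,t_n]$ and $\Ah:=F[[t_1,\ldots,t_n]]$, and $\m$ is the maximal ideal of $\Ah$. The degree of a tuple over $A$ is the largest total degree of an entry, with $\deg 0=0$. The order of a tuple over $\Ah$ is the least order of an entry, with $\ord 0=\infty$. We write $A_{\leq N}$ for the tuples of degree at most $N$ and, for real $v$, $\m^v$ for the tuples of order at least $v$. Sizes of tuples and matrices are left to the context.

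The letter $c$ denotes a positive integer which can be computed from the matrices under discussion. It depends neither on $F$ nor on the tuples considered, and it may increase from one occurrence to the next.

\subsection{Model theory of modules}\label{SSBM}

Let $R:=A_0[\tau]$ be the skew polynomial ring with $\tau a=a^p\tau$, and let $R_s$ consist of its elements of degree at most $s$ in $\tau$. Both $A$ and $\Ah$ are left $R$-modules. A matrix $f$ over $R$ acts on tuples, and $f(A)$ denotes its image on tuples over $A$. If $f$ has entries in $R_s$ then
\[\deg f(x)\leq p^s\deg x+c\qquad\text{and}\qquad\ord f(x)\geq\ord x.\]

A \textbf{pp-formula} is an existentially quantified conjunction of atomic formulae not involving the constant $1$. It defines a subgroup. The sentence $|\phi/\psi|\geq r$ says that $\phi\wedge\psi$ has index at least $r$ in $\phi$.

\begin{theorem}[Baur--Monk; see {\cite[A.1.1]{Hod}}]\label{BM}
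Modulo the theory of $R$-modules with a distinguished additive subgroup, every formula not involving $1$ is equivalent to a boolean combination of pp-formulae and sentences $|\phi/\psi|\geq r$.
\end{theorem}

This theory is recursively axiomatised, so the boolean combination can be found by searching through proofs. Treating $1$ as a free variable, we see that only sentences of the forms $\phi(1)$ and $|\phi/\psi|\geq r$ need to be translated. We may assume that $\psi$ implies $\phi$.

An element of $A_{\leq N}$ or of $\Ah/\m^N$ is given by finitely many coefficients in $F$. We call a subset \textbf{effectively definable} if we can compute an $\cL_0$-formula in these coefficients which defines it for every $F$. The coefficients of $f(x)$ are $\cL_0$-terms in those of $x$. So equations between polynomials of bounded degree, and congruences modulo $\m^N$, give effectively definable sets.

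\subsection{Frobenius coordinates}

Let $\cB_s$ be the set of monomials whose exponents are all less than $p^s$. Since $F$ is perfect, every $x\in\Ah$ can be written uniquely as $\sum_{\mu\in\cB_s}\mu x_\mu^{p^s}$. Put $\lambda^s(x):=(x_\mu)_\mu$. For $s=1$ we write $\lambda$ for $\lambda^1$ and $\lambda_\mu(x)$ for $x_\mu$. These maps are applied to tuples entrywise.

The map $\lambda^s$ is an additive bijection and takes polynomials over $F$, or over $F_0$, to tuples of such polynomials. Its inverse is a matrix $\theta_s$ over $R$. We have $\lambda^s(a^{p^s}x)=a\lambda^s(x)$, and comparing monomials gives
\begin{equation}\label{size}
\deg\lambda^s(x)\leq\frac{\deg x}{p^s},\qquad
\frac{\ord x}{p^s}-n\leq\ord\lambda^s(x)\leq\frac{\ord x}{p^s}.
\end{equation}
For a matrix $B$ over $A_0$, let $B^{[s]}$ be obtained by applying $\lambda^s$ to each column. Then
\[\lambda^s(B\tau^sx)=B^{[s]}x.\]

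\subsection{Linear algebra}

Given a matrix $L$ over $A_0$, we can compute a matrix $Z$ whose columns generate the kernel of $L$ over $A_0$. By flatness they also generate its kernel over $A$ and over $\Ah$. We call $Z$ a \textbf{kernel matrix} for $L$.

\begin{lemma}\label{linear}
Let $L$ be a matrix over $A_0$.
\begin{enumerate}
\item[(a)] Every $y\in L(A)$ equals $Lx$ for some $x$ with $\deg x\leq\deg y+c$.
\item[(b)] Every $y\in L(\Ah)$ equals $Lx$ for some $x$ with $\ord x\geq\ord y-c$.
\item[(c)] We can decide whether the cokernel of $L$ over $A$ is finite-dimensional. If it is, every class has a representative of degree at most $c$.
\item[(d)] We can decide whether the cokernel of $L$ over $\Ah$ is finite-dimensional. If it is, it is annihilated by $\m^c$.
\end{enumerate}
The answers in (c) and (d) do not depend on $F$.
\end{lemma}
\begin{proof}
We use the algorithms and division theorems of \cite[Ch.~2 and \S6.4]{GP}. Compute a Gr\"obner basis $g_i=Lx_i$ of the column module for an order which first compares total degrees. It remains a Gr\"obner basis over $F$. Division gives $y=\sum q_ig_i$ with $\deg q_i\leq\deg y$, which proves (a). Inspecting the standard monomials proves (c). For (b) and (d), use a standard basis for a local degree order. Formal division then gives $\ord(q_ig_i)\geq\ord y$.
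\end{proof}

\subsection{Guide to the proof}

The proof has three parts.

(A) In section \ref{Sdeg} we treat polynomials. For large inputs the highest power of $\tau$ dominates. We enlarge a matrix until every cancellation among its leading terms comes from an identity over $R$. The enlargement is in the spirit of Emerton's coherence argument for Frobenius skew polynomial rings \cite{Em}. The use of $\lambda$ to contract degrees goes back to Anderson \cite{And}.

(B) In section \ref{Sord} we treat power series. For small inputs the lowest power of $\tau$ dominates, and we meet a descending chain of modules. We show that it stops by adapting an argument of Gabber \cite[13.1]{Gab}; see also \cite[\S2]{BB}.

(C) In section \ref{Sfin} we use (A) and (B) to show that an invariant is either recognisably infinite or can be read off from a computable truncation. The main theorem follows in section \ref{Smain}.

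\section{Degree bounds}\label{Sdeg}

Let $g$ be a matrix over $R_s$, where $s\geq1$, and let $B$ be the coefficient of $\tau^s$ in $g$. Put $L:=B^{[s]}$ and let $Z$ be a kernel matrix for $L$. Then $B\tau^s(z)=0$ for each column $z$ of $Z$, so $gZ$ has entries in $R_{s-1}$.

\begin{definition}
The matrix $g$ is \textbf{$s$-standard} if, for each $\mu\in\cB_1$, there is a matrix $M_\mu$ over $A_0$ with $gZ\mu\tau=gM_\mu$.
\end{definition}

\begin{lemma}\label{saturate}
Given a matrix $f$ over $R_s$, we can compute a matrix $\rho=(1\mid\rho')$ over $R$ such that $g:=f\rho$ is $s$-standard. In particular, $f$ is the first block of $g$, and $g(A)=f(A)$.
\end{lemma}
\begin{proof}
The columns of a given length over $R_s$ form a finitely generated free right $A_0$-module. Coordinates are obtained by applying $\lambda^i$ to the coefficient of $\tau^i$. So we can test membership in its submodules.

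Start with $g=f$. If $g$ is not $s$-standard, then a column of some $gZ\mu\tau$ lies outside the right $A_0$-module generated by the columns of $g$. This column has entries in $R_s$ and is a right $R$-linear combination of the columns of $f$. Append it to $g$ and repeat. The process stops because $A_0$ is noetherian.
\end{proof}

Suppose that $g$ is $s$-standard. Define $\gamma(u):=\sum_\mu M_\mu\lambda_\mu(u)$, and let $\kappa$ be the matrix with blocks $Z\mu\tau-M_\mu$ for $\mu\in\cB_1$. Then $g\kappa=0$. Since $u=\sum_\mu\mu\tau\lambda_\mu(u)$, we have
\begin{equation}\label{contract}
Zu-\gamma(u)=\kappa(\lambda u),\qquad g(Zu)=g(\gamma(u)),\qquad\deg\gamma(u)\leq\frac{\deg u}{p}+c.
\end{equation}
Moreover, $g(x)-B\tau^sx$ has degree at most $p^{s-1}\deg x+c$. Applying $\lambda^s$ gives
\begin{equation}\label{lead}
\deg Lx\leq\max\left\{\frac{\deg g(x)}{p^s},\ \frac{\deg x}{p}+c\right\}.
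\end{equation}

\begin{lemma}\label{reduce}
If $g$ is $s$-standard, then every tuple $x$ over $A$ is congruent modulo $\kappa(A)$ to a tuple of degree at most $\deg g(x)/p^s+c$.
\end{lemma}
\begin{proof}
As $g$ is constant on cosets of $\kappa(A)$, we may assume that $x$ has the least degree $d$ in its coset. Put $D:=\deg g(x)/p^s$, so that $D\leq d+c$.

By (\ref{lead}) and \ref{linear}(a), there is $x'$ with $Lx'=Lx$ and $\deg x'\leq\max\{D,d/p\}+c$. The tuple $x-x'$ lies in $Z(A)$ and has degree at most $d+c$. So $x-x'=Zu$ with $\deg u\leq d+c$. By (\ref{contract}), the tuple $x'+\gamma(u)=x-\kappa(\lambda u)$ lies in the coset of $x$ and has degree at most $\max\{D,d/p\}+c$. Therefore $d\leq\max\{D,d/p\}+c$, and so $d\leq D+2c$.
\end{proof}

\begin{proposition}\label{degbound}
Given a matrix $f$ over $R$, we can compute a matrix $h$ over $R$ with $fh=0$ such that every tuple $x$ over $A$ is congruent modulo $h(A)$ to a tuple of degree at most $c(\deg f(x)+1)$.
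\end{proposition}
\begin{proof}
Take $g=f\rho$ as in \ref{saturate} and put $h:=\rho\kappa$. Then $fh=g\kappa=0$. Padding $x$ with zeros, we have $\rho(x,0)=x$ and $g(x,0)=f(x)$. By \ref{reduce}, $(x,0)=\kappa(u)+x_0$ with $\deg x_0\leq\deg f(x)+c$. Hence $x=h(u)+\rho(x_0)$.
\end{proof}

We next compare two images, up to tuples of bounded degree.

\begin{proposition}\label{compare}
Given matrices $f,f'$ over $R$ with the same number of rows, we can decide whether there is $N$ with
\[f(A)\subseteq f'(A)+A_{\leq N}.\]
The answer does not depend on $F$. If it is positive, we can compute an $N$ which works for every $F$.
\end{proposition}
\begin{proof}
Choose $s\geq1$ such that $f$ and $f'$ have entries in $R_s$. Apply \ref{saturate} to $f'$ to get $g'$, and then to $(g'\mid f)$ to get $g$. Thus $g'(A)=f'(A)$ and $g(A)=f(A)+f'(A)$, so we may replace $f,f'$ by $g,g'$. Let $J$ be the inclusion of the first block, so that $gJ=g'$. Let $L,Z,\gamma$ be attached to $g$, and let $Q$ be the cokernel of $(Z\mid J)$ over $A$. We show that $N$ exists if and only if $Q$ is finite-dimensional. By \ref{linear}(c), this is decidable.

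Suppose that $Q$ is finite-dimensional. Given $y\in g(A)$, choose $x$ of least degree $d$ with $g(x)\equiv y$ modulo $g'(A)$. By \ref{linear}(c) and (a), we can write
\[x=x_1+Zu+Ju',\qquad\deg x_1\leq c,\qquad\deg u\leq d+c.\]
By (\ref{contract}), $g(x)=g(x_1+\gamma(u))+g'(u')$. Minimality gives $d\leq d/p+c$, so $d\leq2c$. This yields a computable bound $N$ for $\deg g(x)$.

Conversely, suppose that $g(A)\subseteq g'(A)+A_{\leq N}$. In this paragraph $c$ may also depend on $N$. Let $x$ have the least degree $d$ in its class in $Q$. Write $g(x)=g'(x')+z$ with $\deg z\leq N$. Then $\deg g'(x')\leq p^sd+c$, so by \ref{reduce}, applied to $g'$, we may choose $x'$ with $\deg x'\leq d+c$. Now $g(x-Jx')=z$, and (\ref{lead}) gives $\deg L(x-Jx')\leq d/p+c$. By \ref{linear}(a), there is $x''$ with $Lx''=L(x-Jx')$ and $\deg x''\leq d/p+c$. The tuples $x''$ and $x$ have the same class in $Q$. So $d\leq2c$, and $Q$ is finite-dimensional.
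\end{proof}

\section{Order bounds}\label{Sord}

A \textbf{pencil} is a matrix $P=L-B\tau$ with $L$ and $B$ over $A_0$. Every system $f(x)=0$ with entries in $R_s$, where $s\geq1$, can be turned into a pencil by introducing unknowns for the blocks of
\[\tilde x:=(x,\tau x,\ldots,\tau^{s-1}x).\]
We then have $P(\tilde x)=(0,f(x))$ and $\ord\tilde x=\ord x$. Moreover, $x\mapsto\tilde x$ is a bijection between the solutions of the two systems.

\subsection{A descending chain}

Fix a pencil $P=L-B\tau$. Let $\Psi_0$ be the module of all tuples over $A_0$ of the appropriate length, and put
\[\Psi_{j+1}:=\{x\in\Psi_0\mid B\tau x\in L\Psi_j\}.\]
By induction, the $\Psi_j$ form a descending chain of submodules.

They can be computed as follows. Let $C_j$ have columns $\lambda(\mu Lw)$, where $\mu$ runs through $\cB_1$ and $w$ through generators of $\Psi_j$. These columns generate $\lambda(L\Psi_j)$. So $\Psi_{j+1}$ is the projection to the first block of the kernel of $(B^{[1]}\mid -C_j)$.

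The same matrices do the same job over $\Ah$. Hence, writing $\widehat\Psi_j:=\Ah\Psi_j$, flatness gives
\[\widehat\Psi_{j+1}=\{x\mid B\tau x\in L\widehat\Psi_j\}.\]
We also need an approximate version:
\begin{equation}\label{approx}
B\tau x\in L\widehat\Psi_j+\m^v\quad\text{implies}\quad x\in\widehat\Psi_{j+1}+\m^{v/p-c}.
\end{equation}
Indeed, applying $\lambda$ gives $y$ such that $B^{[1]}x-C_jy$ has order at least $v/p-n$. By \ref{linear}(b), this tuple equals $B^{[1]}x'-C_jy'$ with $\ord x'\geq v/p-c$. Then $x-x'\in\widehat\Psi_{j+1}$.

\begin{lemma}\label{chain}
There is $k$ with $\Psi_k=\Psi_{k+1}$, and we can compute it.
\end{lemma}
\begin{proof}
Equality of submodules is decidable, so it is enough to prove existence.

The recursion commutes with localisation at a prime $\p$ of $A_0$. To see this, note that if $uB\tau x\in L\Psi_j$ with $u\notin\p$, then $B\tau(ux)=u^pB\tau x\in L\Psi_j$. So once two consecutive terms agree at $\p$, all later terms agree at $\p$. The supports of the modules $\Psi_j/\Psi_{j+1}$ therefore form a descending chain of closed sets. They equal a fixed closed set $Y$ for all $j\geq i$, say.

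Suppose that $Y\neq\emptyset$, and localise at a minimal prime $\p$ of $Y$. For $j\geq i$, the module $\Psi_j/\Psi_{j+1}$ is now non-zero and of finite length. Choose $e\geq1$ with $\p^e\Psi_i\subseteq\Psi_{i+1}$. We claim that
\[\p^{2e}\Psi_i\subseteq\Psi_j\quad\text{for all }j\geq i.\]
Assume this for $j$. Take $x\in\Psi_{i+1}$ and write $B\tau x=Lx'$ with $x'\in\Psi_i$. If $u\in\p^e$ then $u^p\in\p^{2e}$, so $B\tau(ux)=L(u^px')\in L\Psi_j$. Thus $\p^{2e}\Psi_i\subseteq\p^e\Psi_{i+1}\subseteq\Psi_{j+1}$, which proves the claim.

But $\Psi_i/\p^{2e}\Psi_i$ has finite length, so it contains no infinite strictly descending chain. Hence $Y=\emptyset$.
\end{proof}

\subsection{Approximate solutions and tangent modules}

\begin{definition}
Let $H$ be a subgroup and $T$ a submodule of $\Ah^l$. We say that $T$ is \textbf{tangent} to $H$ if, for some constant $c$ and all $v\geq c$,
\[H\cap\m^v\subseteq T+\m^{pv-c}\qquad\text{and}\qquad T\cap\m^v\subseteq H+\m^{pv-c}.\]
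To compute a tangent module means to compute such a $c$ and a matrix $\Theta$ over $A_0$, both independent of $F$, with $T=\Theta(\Ah)$.
\end{definition}

\begin{lemma}\label{pencil}
Let $P$ be a pencil, let $k$ be as in \ref{chain}, and let $H$ be the kernel of $P$ over $\Ah$.
\begin{enumerate}
\item[(i)] If $\ord P(x)\geq v$ then $x\in H+\m^{v/p^k-c}$.
\item[(ii)] We can compute a module tangent to $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the columns of $G$ generate $\Psi_k$. Since $\Psi_k=\Psi_{k+1}$, we have $B\tau(w)\in L\Psi_k$ for each column $w$ of $G$. So we can compute a matrix $M$ over $A_0$ with $B\tau G=LGM\tau$, that is,
\begin{equation}\label{factor}
PG=LG(1-M\tau).
\end{equation}
On tuples of positive order, $1-M\tau$ is a bijection which preserves order. Its inverse is $\sum_{j\geq0}(M\tau)^j$.

(i) We first show that $x\in\widehat\Psi_j+\m^{v/p^j-c}$ for $j\leq k$. This is clear for $j=0$. If it holds for $j$, then $B\tau x=Lx-P(x)$ lies in $L\widehat\Psi_j+\m^{v/p^j-c}$, and (\ref{approx}) gives the statement for $j+1$.

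So $x=Gu+\delta$ with $\ord\delta\geq v/p^k-c$. The tuple $P(Gu)=P(x)-P(\delta)$ satisfies the same bound. By (\ref{factor}) and \ref{linear}(b), it equals $LG\varepsilon$ with $\ord\varepsilon\geq v/p^k-c$. We may assume that this last bound is positive, since otherwise there is nothing to prove. Write $\varepsilon=(1-M\tau)\varepsilon'$ with $\ord\varepsilon'=\ord\varepsilon$. Then $G(u-\varepsilon')$ lies in $H$ and differs from $x$ by $\delta+G\varepsilon'$.

(ii) Let $Z$ be a kernel matrix for $LG$, and put $\Theta:=GZ$ and $T:=\Theta(\Ah)$.

Take $x\in H\cap\m^v$. Since $B\tau x=Lx$, induction shows that $x\in\widehat\Psi_j$ for all $j$. So $x=Gu$ with $\ord u\geq v-c$. By (\ref{factor}), $(1-M\tau)u\in Z(\Ah)$. Therefore $x-GM\tau u\in T$, and $\ord GM\tau u\geq p(v-c)$.

Conversely, take $w\in T\cap\m^v$ and write $w=GZy$ with $\ord y\geq v-c$. If $v>c$, we can solve $(1-M\tau)u=Zy$ with $\ord u\geq v-c$. Then $Gu\in H$ by (\ref{factor}), and $Gu-w=GM\tau u$ has order at least $p(v-c)$.
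\end{proof}

Passing from a system to its pencil, we obtain the following from part (i).

\begin{theorem}\label{artin}
Given a matrix $f$ over $R$, we can compute $k$ and $c$ with the following property, for every $F$. If $x$ is a tuple over $\Ah$ with $\ord f(x)\geq v$, then there is $x'$ with $f(x')=0$ and $\ord(x-x')\geq v/p^k-c$.
\end{theorem}

Part (ii) does not pass directly to projections, since a witness for a pp-formula may have much smaller order than the element it witnesses. Frobenius coordinates correct this.

\begin{proposition}\label{tangent}
Let $\phi$ be a pp-formula of $\cL_n$. Then $\phi(\Ah)$ is closed in the $\m$-adic topology. Moreover, we can compute $k$ and, for every $s\geq k$, a module tangent to $\lambda^s(\phi(\Ah))$.
\end{proposition}
\begin{proof}
Write $\phi(x)$ as $\exists z\ f_1(x)+f_2(z)=0$, and let $k$ be given by \ref{artin} for $f_2$. If $z$ is a witness for $x$, then $\ord f_2(z)\geq\ord x$. Subtracting a solution of $f_2=0$, we may arrange that
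\begin{equation}\label{witness}
\ord z\geq\ord x/p^k-c.
\end{equation}
If a sequence in $\phi(\Ah)$ converges, its successive differences therefore have witnesses tending to $0$. Summing these gives a witness for the limit. So $\phi(\Ah)$ is closed.

Let $s\geq k$ and $H:=\lambda^s(\phi(\Ah))$. Turn the system $f_1\theta_s(y)+f_2(z)=0$ into a pencil with kernel $H_1$. Then $H$ is the projection of $H_1$ to the coordinates $y$. Compute a module $T_1$ tangent to $H_1$, and let $T$ be its projection to the same coordinates.

If $y\in H\cap\m^v$ then $\ord\theta_s(y)\geq p^sv$. By (\ref{witness}), $y$ lifts to $H_1\cap\m^{v-c}$. Likewise, by \ref{linear}(b), every element of $T\cap\m^v$ lifts to $T_1\cap\m^{v-c}$. Projecting the two inclusions which relate $H_1$ and $T_1$ now shows that $T$ is tangent to $H$.
\end{proof}

\section{Finite invariants}\label{Sfin}

In this section $\phi$ and $\psi$ are pp-formulae in the same free variables, and $\psi$ implies $\phi$.

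\begin{proposition}\label{invpoly}
Let $\phi,\psi$ be pp-formulae of $\cL_n^+$.
\begin{enumerate}
\item[(i)] For every $N$, the set $\phi(A)\cap A_{\leq N}$ is effectively definable.
\item[(ii)] There is an algorithm which either reports that $\phi(A)/\psi(A)$ is infinite for every $F$, or computes $N$ such that, for every $F$,
\[\phi(A)=\psi(A)+(\phi(A)\cap A_{\leq N}).\]
\end{enumerate}
\end{proposition}
\begin{proof}
We can write $\phi(x)$ as
\[\exists z\ \exists y\ \bigl(y\text{ is a tuple of constants}\ \wedge\ f_1(x)+f_2(z)=f_3(y)\bigr).\]
Note that $\deg f_3(y)\leq c$.

(i) If $\deg x\leq N$, then $\deg f_2(z)$ has a computable bound. By \ref{degbound}, applied to $f_2$, we may replace $z$ by a witness whose degree has a computable bound. What remains is an $\cL_0$-condition on the coefficients.

(ii) Apply \ref{degbound} to $(f_1\mid f_2)$, and let $h_\phi$ consist of the rows of $h$ corresponding to $x$. Every solution $(x,z)$ is the sum of a tuple in $h(A)$, which is a solution with $y=0$, and a solution of degree at most $c$. Hence
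\[h_\phi(A)\subseteq\phi(A)\subseteq h_\phi(A)+A_{\leq c}.\]
Define $h_\psi$ in the same way, and apply \ref{compare} to $h_\phi$ and $h_\psi$.

If $\phi(A)/\psi(A)$ is finite for some $F$, then $h_\phi(A)\subseteq h_\psi(A)+A_{\leq N}$ for some $N$. So a negative answer means that the quotient is always infinite. A positive answer gives a computable $N$ with $\phi(A)\subseteq\psi(A)+A_{\leq N}$. Since $\psi(A)\subseteq\phi(A)$, this is the required equality.
\end{proof}

\begin{proposition}\label{invseries}
Let $\phi,\psi$ be pp-formulae of $\cL_n$.
\begin{enumerate}
\item[(i)] For every $N$, the image of $\phi(\Ah)$ modulo $\m^N$ is effectively definable.
\item[(ii)] There is an algorithm which either reports that $\phi(\Ah)/\psi(\Ah)$ is infinite for every $F$, or computes $N$ such that $\phi(\Ah)\cap\m^N\subseteq\psi(\Ah)$ for every $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
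(i) Write $\phi(x)$ as $\exists z\ f(x,z)=0$. By \ref{artin}, the exact solutions of $f=0$ and its solutions modulo $\m^{p^k(N+c)}$ have the same image modulo $\m^N$.

(ii) Use \ref{tangent} to compute $s$ and modules $T,T'$ tangent to $H:=\lambda^s(\phi(\Ah))$ and $H':=\lambda^s(\psi(\Ah))$. The subgroup $H'$ is closed and is contained in $H$. By \ref{linear}(d), we can decide whether $(T+T')/T'$ is finite-dimensional.

Suppose that it is. By \ref{linear}(d) and (b), we can compute $N_0$ with $T\cap\m^{N_0}\subseteq T'$. We take $N_0$ larger than the constants of tangency, so that $pv-c\geq v+1$ for $v\geq N_0$. Let $y\in H\cap\m^v$ with $v\geq N_0$. Then $y$ is congruent modulo $\m^{v+1}$ to an element of $T\cap\m^v\subseteq T'$, and hence to an element $y'$ of $H'$. Now $y-y'\in H\cap\m^{v+1}$, and we can repeat the argument. As $H'$ is closed, $y\in H'$. Thus $H\cap\m^{N_0}\subseteq H'$. By (\ref{size}), we may take $N:=p^s(N_0+n)$.

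It remains to show that if $H/H'$ is finite for some $F$, then $(T+T')/T'$ is finite-dimensional. In this case $H\setminus H'$ is a finite union of closed cosets, so $H\cap\m^v\subseteq H'$ for all large $v$. Using tangency twice, we get $T\cap\m^v\subseteq T'+\m^{pv-c}$ for large integers $v$. By \ref{linear}(b), for large $v$ we also have
\[(T+T')\cap\m^{pv-c}\subseteq\m^{v+1}(T+T').\]
Therefore
\[T\cap\m^v\subseteq T'+\m^{v+1}T\subseteq T'+\m(T\cap\m^v).\]
Nakayama's lemma gives $T\cap\m^v\subseteq T'$. So $\m^v$ annihilates $(T+T')/T'$.
\end{proof}

\section{The main theorem}\label{Smain}

\begin{theorem}\label{main}
There is an algorithm which, given $n$, generators of an ideal $I$ of $A_0$ and a sentence $\chi$ of $\cL_n^+$, computes a sentence $\chi^*$ of $\cL_0$ such that, for every perfect field $F\supseteq F_0$,
\[A/IA\models\chi\quad\text{if and only if}\quad F\models\chi^*.\]
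The same is true for $\Ah/I\Ah$ and sentences of $\cL_n$.
\end{theorem}
\begin{proof}
If $a_1,\ldots,a_m$ generate $I$, then congruence modulo $I$ is defined by the pp-formula $\exists z\ x-y=\sum a_iz_i$. Rewriting the atomic formulae of $\chi$ accordingly, we may assume that $I=0$. By \S\ref{SSBM}, it is enough to translate the sentences $\phi(1)$ and $|\phi/\psi|\geq r$, where $\psi$ implies $\phi$.

Consider $A$. The sentence $\phi(1)$ is translated by \ref{invpoly}(i). If \ref{invpoly}(ii) reports an infinite quotient, we translate $|\phi/\psi|\geq r$ by a true sentence. Otherwise,
\[\phi(A)/\psi(A)\cong(\phi(A)\cap A_{\leq N})/(\psi(A)\cap A_{\leq N}).\]
Both groups on the right are effectively definable, so an $\cL_0$-sentence expresses that the quotient has at least $r$ elements.

Consider $\Ah$. The solutions of $\tau x=x$ are the elements of $\F_p$. So $\phi(1)$ holds if and only if $1$ lies in the image modulo $\m$ of the group defined by $\phi(x)\wedge\tau x=x$. This is translated by \ref{invseries}(i). An infinite quotient is dealt with as before. If \ref{invseries}(ii) returns $N$, then $\phi(\Ah)/\psi(\Ah)$ is isomorphic to the quotient of the images of the two groups modulo $\m^N$. These images are effectively definable.
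\end{proof}

When $I$ is proper, the predicate for the constants defines a copy of $F$. So the $\cL_n^+$-theory of $A/IA$ is decidable if and only if the $\cL_0$-theory of $F$ is decidable.

\begin{cor}\label{fg}
Let $S$ be a finitely generated commutative ring of characteristic $p$. Then $S$, and the completion of $S$ at any maximal ideal, has a decidable theory in the language with addition, the Frobenius map and multiplication by each element of $S$. Moreover, the index of one pp-definable subgroup in another can be computed, as an element of $\N\cup\{\infty\}$.
\end{cor}
\begin{proof}
For $S$ itself, take $F=F_0=\F_p$. Suppose that a maximal ideal has residue field $\F_q$. The completion of $S$ there is also the completion of $S\otimes\F_q$ at an $\F_q$-rational point. So it has the form $\F_q[[t_1,\ldots,t_n]]/(I)$, with $I$ generated by polynomials and $S$ acting through polynomials. Take $F=F_0=\F_q$.

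In both cases $F$ is finite, so $\chi^*$ can be checked directly. The truncations in section \ref{Sfin} are then finite groups, which gives the last statement.
\end{proof}

For $n=1$ and $F$ finite, the next corollary is the analogue for rings of a result of Onay \cite{Onay}.

\begin{cor}
The ring $A^h$ of algebraic power series is an elementary $\cL_n$-substructure of $\Ah$.
\end{cor}
\begin{proof}
By Artin approximation \cite[1.10]{Art}, the solutions in $A^h$ of a polynomial system over $A^h$ are dense among its solutions in $\Ah$. So, for every pp-formula $\phi$, the group $\phi(A^h)$ consists of the algebraic tuples in $\phi(\Ah)$, and it is dense in $\phi(\Ah)$. Since $\psi(\Ah)$ is closed, finitely many elements which are pairwise incongruent modulo $\psi(\Ah)$ remain so after a small perturbation. Hence $A^h$ and $\Ah$ satisfy the same sentences $|\phi/\psi|\geq r$. Now apply \ref{BM}.
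\end{proof}

\section{Two differences from the one-variable case}

We first show that the model completeness proved in \cite{PZ} and \cite{CKP} is special to one variable. We use Neumann's lemma \cite{Neu}: if finitely many cosets cover a group, then those belonging to subgroups of finite index already cover it.

\begin{proposition}\label{notmc}
If $n\geq2$, then the $\cL_n^+$-theory of $A=\F_p[t_1,\ldots,t_n]$ is not model complete.
\end{proposition}
\begin{proof}
Suppose that $A\setminus t_1A$ is existentially definable. The predicate for the constants is equivalent to $\tau x=x$. So $A\setminus t_1A$ is a finite union of projections, to the first coordinate, of sets
\[\{w\mid f(w)=b\ \text{ and }\ g_j(w)\neq b_j\text{ for }1\leq j\leq m\}.\]
By \ref{degbound}, the solutions of $f(w)=b$ form finitely many cosets of $h(A)$. Let $C$ be one of these cosets which contains a point satisfying all the inequations.

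We claim that the projection of $C$ is disjoint from $t_1A$. Otherwise, take $w\in C$ with first coordinate in $t_1A$. Every point $w+h(t_1u)$ also has first coordinate in $t_1A$. If $g_jh=0$, then the $j$th inequation holds throughout $C$. If $g_jh\neq0$, then $g_j(w+h(t_1u))-b_j$ is a non-zero polynomial in $u$. Since $A$ is an infinite domain, some $u$ makes all the inequations true. This is a contradiction.

It follows that the non-zero elements of $A/t_1A$ form a finite union of cosets. Adding $\{0\}$ gives a cover of this group. The group is infinite because $n\geq2$, so Neumann's lemma allows us to drop $\{0\}$ from the cover. This is absurd.
\end{proof}

On $\F_p[t_1,t_2]$, the Frobenius map factors as $\sigma_1\sigma_2$, where $\sigma_i$ is the ring endomorphism which sends $t_i$ to $t_i^p$ and fixes the other variable.

\begin{proposition}\label{partial}
No algorithm decides whether a finite system of equations in the language $\cL_2\cup\{\sigma_1,\sigma_2\}$ has a solution in $A=\F_p[t_1,t_2]$.
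\end{proposition}
\begin{proof}
We use the halting problem for two-counter machines started with empty counters, which is undecidable \cite{Min}. Take such a machine with states $0,\ldots,m$, where $0$ is the halting state and $1$ is the initial state. Each state other than $0$ either increments a counter, or tests a counter and decrements it if it is positive. Let $e_0,\ldots,e_m$ be the standard basis of $A^{m+1}$. Represent state $q$ with counter values $j_1,j_2$ by $t_1^{p^{j_1}}t_2^{p^{j_2}}e_q$.

Define an $\F_p$-linear endomorphism $U$ of $A^{m+1}$ on the basis vectors $t_1^ut_2^ve_q$ as follows.
\begin{itemize}
\item If $q=0$, the image is $0$.
\item If $q$ increments counter $i$, apply $\sigma_i$ and pass to the next state.
\item If $q$ tests counter $i$ and the exponent of $t_i$ is divisible by $p$, divide that exponent by $p$ and follow the positive branch. If it is not divisible by $p$, leave the monomial unchanged and follow the zero branch.
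\end{itemize}
Every $x\in A$ is uniquely $\sum_{r<p}t_i^r\sigma_i(x_r)$. The two branches of a test receive $x_0$ and $x-\sigma_i(x_0)$. So the graph of $U$ is defined by a computable system of equations with auxiliary unknowns.

Put $b:=t_1t_2e_1$. If the machine halts, then $U^jb=0$ for some $j$, and $b=(1-U)\sum_{i<j}U^ib$. Suppose that it does not halt. Let $\varepsilon$ be the linear form which is $1$ on the basis vectors killed by no power of $U$, and $0$ on the other basis vectors. Then $\varepsilon U=\varepsilon$ and $\varepsilon(b)=1$. Thus $x-Ux=b$ has a solution if and only if the machine halts.
\end{proof}

The bounds in this article give no control over denominators, and they leave the following open.

\begin{question}
Is the $\cL_2$-theory of the field $\F_p(t_1,t_2)$ decidable?
\end{question}

\end{document}
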